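\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HL}{\mathcal{HL}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\tM}{\widetilde M}
\newcommand{\Hl}{H^1_{\mathrm{lcK}}}

\subjclass[2020]{53C55, 53C18, 32J15}
\keywords{locally conformally K\"ahler structure, holomorphic Lee vector field, lcK potential, Hopf manifold}

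\begin{document}

\title[LcK structures with holomorphic Lee vector field]{LcK structures with holomorphic Lee vector field on arbitrary compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strict locally conformally K\"ahler metric with holomorphic Lee vector field on a compact complex manifold has a positive potential. We deduce that, in every complex dimension $n\ge2$, the compact manifolds carrying such metrics are exactly the submanifolds of linear Hopf manifolds. On each of them we determine all holomorphic Lee vector fields and parametrize the corresponding metrics bijectively. This removes the Vaisman-type hypothesis from a theorem of Madani, Moroianu and Pilca.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be a compact connected complex manifold of complex dimension $n\ge 2$. A locally conformally K\"ahler (lcK) structure on $M$ is a Hermitian metric $g$ whose fundamental form $\Omega:=g(J\cdot,\cdot)$ satisfies $\di\Omega=\theta\wedge\Omega$ with $\di\theta=0$. One calls $\theta$ the Lee form, and its $g$-dual $T$ the Lee vector field. We are interested in strict structures, those for which $\theta$ is not exact. The others are conformal to K\"ahler metrics.

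Two classes of strict lcK structures are well understood. Vaisman structures are those with non-zero parallel Lee form, and their Lee vector field is holomorphic. Structures with positive potential, introduced by L.~Ornea and M.~Verbitsky \cite{ov10}, are those whose K\"ahler cover has a positive automorphic K\"ahler potential. The second class contains the first, and it occurs on more manifolds, for instance on non-diagonal Hopf manifolds.

The study of lcK structures with holomorphic Lee vector field was started by A.~Moroianu, S.~Moroianu and L.~Ornea \cite{mmo}. They found non-Vaisman examples, and showed that there are none for which $T$ has constant length or zero divergence. N.~Istrati \cite{is1} observed that these examples have a positive potential, and that a constant potential forces the metric to be Vaisman. F.~Madani, A.~Moroianu and M.~Pilca \cite{mmp} then described all lcK structures with holomorphic Lee vector field \emph{assuming that $M$ admits a Vaisman metric}. Their parameters are a function and a twisted harmonic $(0,1)$-form, subject to two inequalities. For general $M$ they proved that \emph{if the metric has a potential}, then $T$ has no zeros and the potential can be chosen positive. They also report examples, due to F.~Belgun, on manifolds with no Vaisman metric.

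In this paper we remove both assumptions. We show that every strict lcK structure with holomorphic Lee vector field has a positive potential, given by an explicit integral (Theorem~\ref{potential}). Such structures exist on $M$ if and only if $M$ embeds in a linear Hopf manifold (Corollary~\ref{existence}). Their Lee vector fields are exactly the restrictions, for suitable embeddings, of diagonalizable linear vector fields with negative real eigenvalues (Theorem~\ref{fields}). Every such field $T$ occurs with every Lee class of $M$, and the structures with given $T$ and given Lee class are in bijection with the rays of an open convex cone of $JT$-invariant functions (Theorem~\ref{main}). This sharpens the description in \cite{mmp} even on Vaisman-type manifolds: the harmonic form is always zero, and one of the two inequalities follows from the other.

Section~\ref{prel} fixes the notation. In Section~\ref{hopf} we consider submanifolds of linear Hopf manifolds and construct a positive potential in each of their Lee classes, by means of a Poincar\'e series.

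The main results are proved in Section~\ref{mainsect}. Potentials have been obtained from symmetries before, for certain circle actions \cite{ov13,is1} and on Vaisman-type manifolds \cite{is2}. Here we use the flow of $T$, which need not be isometric and could a priori have fixed points. The key point is that the pull-back of $\Omega$ by this flow, suitably rescaled, decays exponentially in $L^1$.

Section~\ref{surf} deals with surfaces. The embedding theorem of \cite{ov10}, which we use, requires $n\ge3$. For $n=2$ it was derived in \cite{ov17} from the global spherical shell conjecture, a proof of which has recently been announced \cite{oai}. We give a direct argument, so that none of our results depends on that conjecture.

\section{Preliminaries on lcK manifolds}\label{prel}

Throughout, $M$ is compact and connected and $n\ge2$. A real vector field $X$ is holomorphic if $\cL_XJ=0$. In that case $JX$ is holomorphic and commutes with $X$. On $1$-forms we set $J\beta:=-\beta\circ J$, so that $\di^cf=J\di f$ and $\di\di^c=2i\partial\bar\partial$.

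For a closed $1$-form $\theta$, let $\di_\theta:=\di-\theta\wedge\cdot$, and for a function $h$ let $\di^c_\theta h:=J\di_\theta h$. Then $\di_\theta^2=0$, the form $\di_\theta\di_\theta^ch$ is of type $(1,1)$, and
\begin{equation}\label{gauge}
\di_{\theta+\di f}(e^f\eta)=e^f\di_\theta\eta,\qquad
\di_{\theta+\di f}\di^c_{\theta+\di f}(e^fh)=e^f\di_\theta\di^c_\theta h.
\end{equation}
Cartan's formula takes the form
\begin{equation}\label{cartan}
\di_\theta(X\lrcorner\eta)+X\lrcorner\di_\theta\eta=\cL_X\eta-\theta(X)\eta.
\end{equation}
If $T$ is any holomorphic vector field with $\theta(JT)=0$, and if $JT(h)=0$, then $\di^c_\theta h$ is $JT$-invariant, and \eqref{cartan} gives
\begin{equation}\label{ham}
JT\lrcorner\di_\theta\di^c_\theta h=\di_\theta\big(h\theta(T)-T(h)\big).
\end{equation}

An lcK structure is a pair $(\Omega,\theta)$, where $\Omega$ is a positive definite $(1,1)$-form and $\di_\theta\Omega=0$. Its Lee vector field $T$ is characterized by either of the identities
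\begin{equation}\label{lee}
JT\lrcorner\Omega=-\theta=\di_\theta1,\qquad T\lrcorner\Omega=J\theta=-\di^c_\theta1.
\end{equation}
Since $\theta(JT)=0$, \eqref{cartan} shows that $\cL_{JT}\Omega=0$. Hence $JT$ is Killing whenever $T$ is holomorphic. As in \cite{mmp}, we say that a vector field is \emph{of Killing type} if it preserves some Riemannian metric. The closure of the flow of a holomorphic vector field of Killing type is a compact torus of biholomorphisms.

\begin{defn}
A \emph{potential} of an lcK structure $(\Omega,\theta)$ is a smooth real function $h$ with $\Omega=\di_\theta\di_\theta^ch$. We denote by $\Hl(M)\subset H^1(M,\mR)$ the set of classes of Lee forms of strict lcK structures.
\end{defn}

A structure with potential is strict, since otherwise \eqref{gauge} would produce a strictly plurisubharmonic function on $M$. Strictness will be used through the following Poincar\'e inequality.

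\begin{lemma}\label{poincare}
Fix a Riemannian metric on $M$. If $\theta$ is closed and not exact, there is $C>0$ such that $\|v\|_{L^1}\le C\|\di_\theta v\|_{L^1}$ for all $v\in\mathcal C^\infty(M)$. In particular, $\di_\theta$ is injective on functions.
\end{lemma}

\begin{proof}
Otherwise there are $v_j$ with $\|v_j\|_{L^1}=1$ and $\|\di_\theta v_j\|_{L^1}\to0$. This sequence is bounded in $W^{1,1}$, so a subsequence converges in $L^1$ to some $v\neq0$, with $\di_\theta v=0$ in the sense of distributions. On a ball where $\theta=\di f$, the function $v$ is a constant multiple of $e^f$. As $M$ is connected, $v$ is smooth and nowhere zero. Thus $\theta=\di\log|v|$, a contradiction.
\end{proof}

The conformal class of a strict lcK structure $(\Omega,\theta)$ contains a structure $(\Omega_G,\theta_G)$ with $\partial\bar\partial\Omega_G^{n-1}=0$, by \cite{g}. For a closed $1$-form $\beta$, the number
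\[\deg[\beta]:=-\int_M\di J\beta\wedge\Omega_G^{n-1}\]
depends only on the class of $\beta$. By Stokes' theorem,
\begin{equation}\label{deg}
\deg[\theta]=(n-1)\int_M\theta_G\wedge J\theta_G\wedge\Omega_G^{n-1}>0.
\end{equation}
We denote by $\cH$ the space of real $1$-forms $\alpha$ on $M$ with $\di\alpha=\di J\alpha=0$. Their degree is zero.

Finally, an lcK structure is Vaisman if its Lee vector field is Killing and non-zero. On a compact Vaisman manifold with Lee form $\theta_0$ and Lee vector field $T_0$, every real cohomology class of degree one has a representative
\begin{equation}\label{vaisman}
c\,\theta_0+\alpha,\quad\text{with } c\in\mR,\quad \di\alpha=\di J\alpha=0,\quad\alpha(T_0)=\alpha(JT_0)=0.
\end{equation}
This is the classical decomposition of harmonic $1$-forms, see \cite{ts} or \cite[Section 3]{mmp}.

\section{Submanifolds of linear Hopf manifolds}\label{hopf}

A linear Hopf manifold is a quotient $(\mC^N\setminus\{0\})/\langle A\rangle$, where all eigenvalues of $A\in\mathrm{GL}(N,\mC)$ have modulus less than $1$.

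\begin{defn}
A \emph{Hopf embedding} of $M$ is a biholomorphism $M\simeq\tM/\langle A\rangle$, where $A$ is as above and $\tM$ is a closed, connected, $A$-invariant complex submanifold of $\mC^N\setminus\{0\}$ which spans $\mC^N$.
\end{defn}

If $M$ is a submanifold of a linear Hopf manifold, then it has a Hopf embedding. Indeed, a component $\tM$ of its preimage cannot be compact, so its stabilizer is generated by a positive power of $A$. We replace $A$ by this power and $\mC^N$ by the span of $\tM$.

\begin{theorem}\label{embedding}
If $M$ admits an lcK structure with positive potential, then $M$ has a Hopf embedding.
\end{theorem}

For $n\ge3$ this is due to Ornea and Verbitsky \cite{ov10,ov17}. The case $n=2$ is proved in Section~\ref{surf}, independently of Section~\ref{mainsect}.

Given a Hopf embedding, choose a smooth function $\sigma\colon\tM\to\mR$ with $\sigma\circ A=\sigma+1$. It is proper, and $\sigma(x)\to+\infty$ if and only if $x\to0$. The form $\di\sigma$ descends to $M$, and its class $\tau\in H^1(M,\mR)$ does not depend on $\sigma$.

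The description of $\Hl(M)$ below is due to K.~Tsukada \cite{ts} for Vaisman manifolds, and to Ornea and Verbitsky \cite{ov24} for $n\ge3$. The passage to an auxiliary Vaisman manifold is also an idea of the latter authors. We include a proof because we need a potential in each class, in all dimensions.

\begin{proposition}\label{classes}
If $M$ has a Hopf embedding, then
\[\Hl(M)=\{a\tau+[\alpha]\ |\ a>0,\ \alpha\in\cH\},\]
and each of these classes contains the Lee form of an lcK structure with positive potential.
\end{proposition}

\begin{proof}
\emph{Step 1: a holomorphic flow on $\tM$.} Let $W$ be the endomorphism of $\mC^N$ which acts as $-\log|\lambda|>0$ on the generalized $\lambda$-eigenspace of $A$. By the Remmert--Stein theorem, $\tM\cup\{0\}$ is analytic. Let $I$ be its ideal in the local ring $(\cO_0,\fm)$ of $\mC^N$ at $0$. The subspace $(I+\fm^k)/\fm^k$ of $\cO_0/\fm^k$ is $A^*$-invariant, so it is the sum of its intersections with the generalized eigenspaces of $A^*$. For $z\in\mC$, the map $(e^{zW})^*$ acts on the generalized $\lambda$-eigenspace of $A^*$ as the scalar $|\lambda|^{-z}$. Hence it preserves $I+\fm^k$ for all $k$, and thus $I$, by Krull's intersection theorem. Since $e^{zW}$ commutes with the contraction $A$, it preserves $\tM$. Let $\xi$ be the vector field with flow $e^{tW}$, $t\in\mR$.

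\emph{Step 2: the first cohomology.} Choose coordinates in which $W=\mathrm{diag}(w_j)$, and define a smooth function $\rho$ on $\mC^N\setminus\{0\}$ by $\sum_j e^{-2w_j\rho(x)}|x_j|^2=1$. Then
\begin{equation}\label{rho}
\rho(e^{zW}x)=\rho(x)+\mathrm{Re}\,z.
\end{equation}
By Cartan's formula, $\xi$ and $J\xi$ lie in the kernel of $\di\di^c\rho$. As the sphere $\{\rho=0\}$ is strictly pseudoconvex, $\di\di^c\rho$ is semi-positive and its kernel is spanned by $\xi$ and $J\xi$. Therefore $\di\rho\wedge\di^c\rho+\di\di^c\rho$ is a Vaisman structure on the compact manifold $M_0:=\tM/\langle e^{-W}\rangle$, with Lee form $-\di\rho$ and Lee vector field $-\xi$.

With $S:=\tM\cap\{\rho=0\}$, we have $\tM\simeq S\times\mR$ and $M_0\simeq S\times S^1$. So $H^1(M_0,\mR)\to H^1(\tM,\mR)$ is onto, and by \eqref{vaisman} every class in $H^1(\tM,\mR)$ has a representative $\alpha$ with
\begin{equation}\label{basic}
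\di\alpha=\di J\alpha=0,\qquad\alpha(\xi)=\alpha(J\xi)=0.
\end{equation}
This representative is unique, because a $\xi$-invariant pluriharmonic function on $\tM$ attains its maximum and is thus constant.

Apply this to the pull-back of a class $\mu\in H^1(M,\mR)$. By uniqueness, $\alpha$ is $A$-invariant and descends to $M$. A representative of $\mu-[\alpha]$ pulls back to an exact form $\di F$, and $F\circ A-F$ is a constant $a$. Hence every class in $H^1(M,\mR)$ can be written as $a\tau+[\alpha]$, with $\alpha$ satisfying \eqref{basic}.

\emph{Step 3: potentials.} Let $a>0$, and let $\alpha$ be a form on $M$ satisfying \eqref{basic}. Put $b(s):=as-\varepsilon\sqrt{1+s^2}$ and $\Psi:=e^{b(\rho)}$. On $\tM$ we have
\[\Psi^{-1}\di_\alpha\di^c_\alpha\Psi=b'\di\di^c\rho+b''\di\rho\wedge\di^c\rho+(b'\di\rho-\alpha)\wedge J(b'\di\rho-\alpha).\]
For $\varepsilon=0$ this form is positive definite, by \eqref{basic}. The forms $\di\rho$ and $\alpha$ descend to the compact manifold $M_0$, while $|b'-a|\le\varepsilon$ and $|b''|\le\varepsilon$. So we can fix $\varepsilon>0$ such that $\di_\alpha\di_\alpha^c\Psi>0$ on $\tM$. Consider the series
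\[H:=\sum_{k\in\mZ}e^{ak}\,\Psi\circ A^k.\]
The eigenvalues of $B:=e^WA$ have modulus $1$, so $\|B^k\|$ grows at most polynomially in $|k|$. By \eqref{rho}, the $k$-th term equals
\[\exp\Big(a\,\rho\circ B^k-\varepsilon\sqrt{1+(\rho\circ B^k-k)^2}\Big).\]
We have $|\rho(x)|\le C\big|\log|x|\big|$, and by \eqref{rho} each derivative of $\rho$ is bounded by a constant times a power of $|x|+|x|^{-1}$. On a compact set, therefore, $\rho\circ B^k=O(\log|k|)$, and each of its derivatives grows at most polynomially in $|k|$. The $k$-th term and its derivatives are thus $O(e^{-\varepsilon|k|/2})$, and the series converges in $\mathcal C^\infty_{\mathrm{loc}}$.

Its sum satisfies $H>0$, $H\circ A=e^{-a}H$ and $\di_\alpha\di^c_\alpha H>0$. Hence $h:=e^{a\sigma}H$ is a positive function on $M$, and \eqref{gauge} gives $\di_\theta\di_\theta^ch>0$ for $\theta:=a\di\sigma+\alpha$.

In particular $\tau\in\Hl(M)$. If now $\alpha'\in\cH$ is arbitrary, write $[\alpha']=c\tau+[\alpha]$ as in Step 2. Taking degrees with respect to a structure with Lee class $\tau$ gives $c=0$. So the construction covers all the classes in the statement.

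\emph{Step 4: the sign of $a$.} Let $(\Omega,\theta)$ be any strict lcK structure, and write $[\theta]=a\tau+[\alpha]$ as in Step 2. For the associated degree, \eqref{deg} gives $a\deg\tau>0$. Choose a non-zero linear form $\ell$ with $\ell\circ A=\lambda\ell$, and put $c:=-\log|\lambda|>0$. Since $\tM$ spans $\mC^N$, the function $u:=\log|\ell|+c\sigma$ descends to an integrable function on $M$. It satisfies $\di\di^cu\ge c\,\di\di^c\sigma$ as currents. Pairing with $\Omega_G^{n-1}$ yields $\deg\tau\ge0$, whence $a>0$.
\end{proof}

\section{LcK structures with holomorphic Lee vector field}\label{mainsect}

In this section no assumption is made on the compact complex manifold $(M,J)$. We start with an integral formula.

\begin{lemma}\label{stokes}
Let $(\Omega,\theta)$ be an lcK structure with Lee vector field $T$. For every $1$-form $\beta$,
\[\int_M\di_\theta\beta\wedge\Omega^{n-1}=-\int_M\beta(JT)\,\Omega^n.\]
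If $\di\beta=0$, both sides vanish.
\end{lemma}

\begin{proof}
Contracting $\beta\wedge\Omega^n=0$ with $JT$ gives $\beta(JT)\Omega^n=n\,\theta\wedge\beta\wedge\Omega^{n-1}$. Hence
\[\di(\beta\wedge\Omega^{n-1})=\di\beta\wedge\Omega^{n-1}+\tfrac{n-1}{n}\beta(JT)\Omega^n=\di_\theta\beta\wedge\Omega^{n-1}+\beta(JT)\Omega^n,\]
and both claims follow by integration.
\end{proof}

Assume that $T$ is holomorphic, and let $\varphi_t$ be its flow. For $t\ge0$ we define a positive function $v_t$ and an operator $P_t$ on forms by
\[v_t:=\exp\Big(-\int_0^t|T|^2\circ\varphi_s\,\di s\Big),\qquad P_t\eta:=v_t\,\varphi_t^*\eta.\]
From $\cL_T\theta=\di|T|^2$ we get $\varphi_t^*\theta=\theta-\di\log v_t$. By \eqref{gauge}, $P_t$ commutes with $\di_\theta$. It also commutes with $J$ and with the contractions by $T$ and $JT$, and it preserves the positivity of $(1,1)$-forms. Moreover $\frac{\di}{\di t}P_t\eta=P_t(\cL_T\eta-\theta(T)\eta)$, so \eqref{cartan} yields
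\begin{equation}\label{homotopy}
\eta-P_t\eta=-\di_\theta\int_0^tP_s(T\lrcorner\eta)\,\di s\qquad\text{whenever }\di_\theta\eta=0.
\end{equation}
Put $\Omega_t:=P_t\Omega$. Since $v_t=P_t1$, the identities \eqref{lee} and \eqref{homotopy} give
\begin{gather}
\Omega-\Omega_t=\di_\theta\di_\theta^c\int_0^tv_s\,\di s,\label{evol}\\
JT\lrcorner\Omega_t=\di_\theta v_t,\qquad \dot v_t=(\di_\theta v_t)(T)=-\Omega_t(T,JT).\label{moment}
\end{gather}
In particular $JT(v_t)=0$.

\begin{proposition}\label{decay}
If $(\Omega,\theta)$ is strict and $T$ is holomorphic, then $v_t$ and $\Omega_t$ tend to zero exponentially in $L^1$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
We use the volume form $\Omega^n$, and set $m(t):=\int_Mv_t\,\Omega^n>0$. By \eqref{evol}, Lemma~\ref{stokes} and \eqref{moment},
\begin{align*}
\frac{\di}{\di t}\int_M\Omega_t\wedge\Omega^{n-1}&=-\int_M\di_\theta\di_\theta^cv_t\wedge\Omega^{n-1}=\int_M(\di_\theta^cv_t)(JT)\,\Omega^n\\
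&=\int_M(\di_\theta v_t)(T)\,\Omega^n=m'(t).
\end{align*}
Comparing at $t=0$, we find $\int_M\Omega_t\wedge\Omega^{n-1}=m(t)$. If $\mathrm{tr}\,\Omega_t$ denotes the sum of the $n$ eigenvalues of $\Omega_t$ with respect to $\Omega$, this reads
\begin{equation}\label{mass}
\int_M(\mathrm{tr}\,\Omega_t)\,\Omega^n=n\,m(t).
\end{equation}
The metric $g_t:=\Omega_t(\cdot,J\cdot)$ satisfies $g_t\le(\mathrm{tr}\,\Omega_t)g$. By \eqref{moment}, $\di_\theta v_t=-g_t(T,\cdot)$ and $g_t(T,T)=-\dot v_t$. The Cauchy--Schwarz inequality for $g_t$ thus gives
\[|\di_\theta v_t|_g^2\le-\dot v_t\;\mathrm{tr}\,\Omega_t.\]
We take square roots and integrate. By Lemma~\ref{poincare}, the Cauchy--Schwarz inequality for integrals, and \eqref{mass},
\[m(t)^2\le C^2\|\di_\theta v_t\|_{L^1}^2\le-nC^2\,m'(t)\,m(t).\]
Therefore $m(t)\le m(0)e^{-t/(nC^2)}$. As $\Omega_t$ is positive, its norm is bounded by a constant times its trace, and \eqref{mass} gives the decay of $\Omega_t$.
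\end{proof}

\begin{theorem}\label{potential}
Let $(\Omega,\theta)$ be a strict lcK structure on a compact complex manifold, whose Lee vector field $T$ is holomorphic. Then $T$ has no zeros, and
\[h:=\int_0^\infty\exp\Big(-\int_0^t|T|^2\circ\varphi_s\,\di s\Big)\di t\]
is a smooth, positive, $JT$-invariant potential of $(\Omega,\theta)$. It satisfies $h\theta(T)-T(h)=1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{decay}, the integral $h=\int_0^\infty v_t\,\di t$ converges in $L^1$. Letting $t\to\infty$ in \eqref{evol} gives $\Omega=\di_\theta\di_\theta^ch$ in the sense of distributions. The trace of this equation is a linear elliptic equation for $h$ with smooth coefficients, so $h$ has a smooth representative. It is $JT$-invariant because each $v_t$ is, and $h\ge\int_0^1v_t\,\di t>0$.

We conclude as in \cite{mmp}. By \eqref{ham} and \eqref{lee}, $\di_\theta(h\theta(T)-T(h)-1)=0$, so $h\theta(T)-T(h)=1$ by Lemma~\ref{poincare}. Hence $T$ has no zeros. In particular $v_t\le e^{-t\min|T|^2}$, so the integral converges uniformly and the formula holds at every point.
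\end{proof}

The same decay gives a twisted $\di\di^c$-lemma for invariant forms.

\begin{corollary}\label{ddc}
Under the assumptions of Theorem~\ref{potential}, every real $JT$-invariant $(1,1)$-form $\eta$ with $\di_\theta\eta=0$ equals $\di_\theta\di^c_\theta k$ for some smooth $JT$-invariant function $k$.
\end{corollary}

\begin{proof}
For some $C>0$ we have $-C\Omega\le\eta\le C\Omega$. Then $-C\Omega_t\le P_t\eta\le C\Omega_t$, so $P_t\eta\to0$ in $L^1$. The form $\beta:=JT\lrcorner\eta$ is $\di_\theta$-closed by \eqref{cartan}, and $P_t\beta=JT\lrcorner P_t\eta\to0$. By \eqref{homotopy}, $\beta=\di_\theta u$ for the continuous function $u:=-\int_0^\infty P_s(\beta(T))\,\di s$. The equation $\di u=\beta+u\theta$ shows that $u$ is smooth and that $JT(u)=0$. Now $T\lrcorner\eta=-J\beta=-\di_\theta^cu$, so \eqref{homotopy} gives $\eta=\di_\theta\di^c_\theta k$ with $k:=\int_0^\infty P_su\,\di s$. This function is $JT$-invariant, and it is smooth by elliptic regularity.
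\end{proof}

We now turn to the construction of structures with a prescribed Lee vector field.

\begin{defn}
Let $\HL(M,J)$ be the set of holomorphic vector fields which are Lee vector fields of strict lcK structures on $(M,J)$. A closed $1$-form $\theta_0$ is \emph{adapted} to a holomorphic vector field $T$ if $\theta_0(JT)=0$ and $\theta_0(T)>0$ everywhere. In this case we set
\[\cF(T,\theta_0):=\{h\in\mathcal C^\infty(M,\mR)\ |\ JT(h)=0,\ \di_{\theta_0}\di^c_{\theta_0}h>0\}.\]
\end{defn}

An adapted form has no zeros, so it is not exact. The set $\cF(T,\theta_0)$ is an open convex cone in the space of $JT$-invariant functions. The rescaling in the next lemma is the one used in \cite{mmp}.

\begin{lemma}\label{rescale}
Let $\theta_0$ be adapted to $T$ and let $h\in\cF(T,\theta_0)$. Then $h$ and $a_h:=h\theta_0(T)-T(h)$ are positive, and
\begin{equation}\label{map}
\Omega_h:=\frac1{a_h}\,\di_{\theta_0}\di^c_{\theta_0}h,\qquad\theta_h:=\theta_0-\di\log a_h
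\end{equation}
is a strict lcK structure with Lee vector field $T$. Moreover, the map $h\mapsto\di_{\theta_0}\di^c_{\theta_0}h$ is injective on $\cF(T,\theta_0)$.
\end{lemma}

\begin{proof}
Let $\eta:=\di_{\theta_0}\di^c_{\theta_0}h$. By \eqref{ham}, $JT\lrcorner\eta=\di_{\theta_0}a_h$. Evaluating on $T$ gives
\[a_h\theta_0(T)-T(a_h)=\eta(T,JT)>0.\]
At a minimum of $a_h$ this shows that $a_h>0$. At a minimum of $h$ we then have $h\theta_0(T)=a_h>0$, so $h>0$. The pair \eqref{map} is lcK by \eqref{gauge}, and $JT\lrcorner\Omega_h=-\theta_h$.

Finally, $\eta$ determines $a_h$, by Lemma~\ref{poincare}. In turn $a_h$ determines $h$, because a function $k$ with $k\theta_0(T)=T(k)$ vanishes at its maximum and at its minimum.
\end{proof}

\begin{theorem}\label{fields}
For a holomorphic vector field $T$ on a compact complex manifold $(M,J)$, the following conditions are equivalent:

$(i)$ $T\in\HL(M,J)$.

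$(ii)$ $M$ admits an lcK structure with positive potential, $JT$ is of Killing type, and some class in $\Hl(M)$ contains a form adapted to $T$.

$(iii)$ There is a Hopf embedding $M\simeq\tM/\langle A\rangle$ in which the flow of $T$ is induced by $e^{-tD}$, where $D$ commutes with $A$ and is diagonalizable with positive real eigenvalues.

If they hold, then every class in $\Hl(M)$ contains a form $\theta_0$ adapted to $T$, and $\cF(T,\theta_0)\neq\emptyset$ for every such form.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $(\Omega,\theta)$ be a strict structure with Lee vector field $T$. Then $JT$ is Killing. By Theorem~\ref{potential}, $\Omega$ has a positive potential and $\theta$ is adapted to $T$.

$(ii)\Rightarrow(i)$. Let $\theta_0$ be any adapted form with $[\theta_0]\in\Hl(M)$. By Theorem~\ref{embedding}, Proposition~\ref{classes} and \eqref{gauge}, there is a function $h$ with $\di_{\theta_0}\di^c_{\theta_0}h>0$. The compact torus generated by $JT$ preserves $J$ and $\theta_0$, so the average of $h$ over this torus belongs to $\cF(T,\theta_0)$. Lemma~\ref{rescale} then gives $(i)$.

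To obtain the last assertion, it remains to find an adapted form in each $\mu\in\Hl(M)$. Let $(\Omega,\theta)$ be as in the first paragraph. By Proposition~\ref{classes}, $\mu=[b\theta+\alpha]$ with $b>0$ and $\alpha\in\cH$. The form $\alpha+iJ\alpha$ is holomorphic, so its value $\alpha(T)-i\alpha(JT)$ on $T$ is constant. Lemma~\ref{stokes}, applied to the closed forms $\alpha$ and $J\alpha$, shows that this constant is zero. Thus $b\theta+\alpha$ is adapted to $T$.

$(i)\Rightarrow(iii)$. Start with any Hopf embedding, which exists by Theorems~\ref{potential} and~\ref{embedding}. By the previous paragraph, we can choose $\sigma$ so that $\di\sigma$ is adapted to $T$. Let $R$ be the characteristic polynomial of $A$, and let
\[E:=\{f\in\cO(\tM)\ |\ R(A^*)f=0\}.\]
For $f\in E$, the vector $(f,A^*f,\dots,(A^*)^{N-1}f)$ is a holomorphic section of the flat bundle over $M$ defined by the companion matrix of $R$. Hence $E$ is finite-dimensional. It contains the linear forms, so the evaluation map $\tM\to E^*\setminus\{0\}$ is an injective immersion. The image spans $E^*$, and the map intertwines $A$ with the transpose of $A^*|_E$, whose eigenvalues are roots of $R$. We thus obtain a new Hopf embedding.

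The flows of $T$ and $JT$ lift to a holomorphic action of $\mC$ on $\tM$ which commutes with $A$. This action preserves $E$, so in the new embedding it is given by $z\mapsto e^{-zD}$, for some $D\in\mathrm{End}(E^*)$ commuting with the contraction. As $\sigma$ is proper and $JT(\sigma)=0$, the orbit $\{e^{-itD}x\}_{t\in\mR}$ of each $x\in\tM$ is bounded. These points span $E^*$, so $D$ is diagonalizable with real eigenvalues. As $T(\sigma)$ has a positive lower bound, $e^{-tD}x\to0$ when $t\to+\infty$, for all $x\in\tM$. So the eigenvalues of $D$ are positive.

$(iii)\Rightarrow(ii)$. By Proposition~\ref{classes}, $\tau$ is the Lee class of a structure with positive potential. The closure of $\{e^{itD}\}_{t\in\mR}$ is a compact torus acting on $M$, so $JT$ is of Killing type. After averaging, we may assume that $JT(\sigma)=0$. The $A$-invariant function $\sigma\circ e^{-sD}-\sigma$ tends to $+\infty$ as $s\to+\infty$, uniformly on compact sets. It is therefore positive on $\tM$ for some $s>0$. The function $\sigma_1:=\frac1s\int_0^s\sigma\circ e^{-tD}\,\di t$ satisfies $\sigma_1\circ A=\sigma_1+1$, $JT(\sigma_1)=0$ and $T(\sigma_1)=\frac1s(\sigma\circ e^{-sD}-\sigma)>0$. Hence $\di\sigma_1\in\tau$ is adapted to $T$.
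\end{proof}

\begin{corollary}\label{existence}
For a compact complex manifold $M$ of dimension $n\ge2$, the following conditions are equivalent:

$(i)$ $M$ admits a strict lcK structure with holomorphic Lee vector field.

$(ii)$ $M$ admits an lcK structure with positive potential.

$(iii)$ $M$ embeds holomorphically in a linear Hopf manifold.
\end{corollary}

\begin{proof}
Theorems~\ref{potential} and~\ref{embedding} give $(i)\Rightarrow(ii)\Rightarrow(iii)$. For $(iii)\Rightarrow(i)$, apply Theorem~\ref{fields} to $T:=-\xi$ and $D:=W$, defined in Step 1 of the proof of Proposition~\ref{classes}.
\end{proof}

In particular, $(i)$ fails on every manifold which contains a rational curve, since such a curve would lift to $\mC^N$. We can now give the description of all structures.

\begin{theorem}\label{main}
Let $(M,J)$ be any compact complex manifold of dimension $n\ge2$, let $T\in\HL(M,J)$ and let $\mu\in\Hl(M)$. Fix a form $\theta_0\in\mu$ adapted to $T$, as provided by Theorem~\ref{fields}. Then the open convex cone $\cF(T,\theta_0)$ is non-empty, and the map $h\mapsto(\Omega_h,\theta_h)$ of \eqref{map} induces a bijection from $\cF(T,\theta_0)/\mR_{>0}$ onto the set of lcK structures with Lee vector field $T$ and Lee class $\mu$.

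Moreover, every $JT$-invariant conformal class of lcK metrics with Lee class $\mu$ contains exactly one metric with Lee vector field $T$.
\end{theorem}

\begin{proof}
The cone is non-empty by Theorem~\ref{fields}. By Lemma~\ref{rescale} the map is well defined, and it is clearly constant on rays.

Suppose that $\Omega_h$ and $\Omega_{h'}$ are conformal. Then $\di_{\theta_0}\di_{\theta_0}^ch$ and $\di_{\theta_0}\di_{\theta_0}^ch'$ are conformal lcK forms with the same Lee form. As $n\ge2$, they differ by a constant factor. By Lemma~\ref{rescale}, so do $h$ and $h'$. In particular the induced map is injective.

Let $(\Omega,\theta)$ have Lee vector field $T$, with $\theta=\theta_0+\di f$. Then $JT(f)=0$. Let $k$ be the potential given by Theorem~\ref{potential}, and put $h:=e^{-f}k$. By \eqref{gauge}, $\di_{\theta_0}\di^c_{\theta_0}h=e^{-f}\Omega$, so $h\in\cF(T,\theta_0)$, and
\[a_h=-(\di_{\theta_0}h)(T)=-e^{-f}(\di_\theta k)(T)=e^{-f}.\]
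Thus $(\Omega_h,\theta_h)=(\Omega,\theta)$, which proves surjectivity. Together with the previous paragraph, it also proves the uniqueness in the last assertion.

Finally, take a $JT$-invariant conformal class with Lee class $\mu$. Its elements with Lee form $\theta_0$ form a ray $\mR_{>0}\,\eta$. The compact torus generated by $JT$ preserves this ray, and hence fixes $\eta$. Choose $h_0\in\cF(T,\theta_0)$, and apply Corollary~\ref{ddc} to the structure $(\Omega_{h_0},\theta_{h_0})$ and the form $\eta/a_{h_0}$. By \eqref{gauge}, we get $\eta=\di_{\theta_0}\di_{\theta_0}^ch$ with $h\in\cF(T,\theta_0)$. Then $\Omega_h$ is the required metric.
\end{proof}

\begin{remark}
If $M$ is of Vaisman type, $\theta_0$ can be taken to be the Lee form of a Vaisman structure \cite{mmp}. The main theorem of \cite{mmp} parametrizes the above structures by pairs $(h,\alpha)$, where $\alpha$ is a $JT$-invariant twisted harmonic $(0,1)$-form which the structure determines up to a positive factor. By Theorem~\ref{main}, each structure comes from a pair $(h,0)$, so $\alpha$ is always zero. By Lemma~\ref{rescale}, the inequality $a_h>0$ imposed there is automatic.
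\end{remark}

\begin{remark}
The non-strict case is elementary. If $\Omega=\omega/u$, with $\omega$ K\"ahler and $u>0$, then $T=-\mathrm{grad}^\omega u$. So $T$ is holomorphic exactly when $u$ is a Killing potential of $\omega$. Here $T$ has zeros and $\Omega$ has no potential, so strictness cannot be dropped from Theorem~\ref{potential}.
\end{remark}

\section{The case of surfaces}\label{surf}

For $n\ge3$, the proof of Theorem~\ref{embedding} in \cite{ov10} fills in the pseudoconcave end of a cyclic cover of $M$. In dimension two, such ends cannot always be filled in. We use instead the following result of G.~Marinescu and T.-C.~Dinh.

\begin{theorem}[{\cite[Theorem 1.2]{md}}]\label{fill}
Let $X$ be a complex manifold of dimension at least $2$, with a proper smooth strictly plurisubharmonic function $u\colon X\to\mR$. Then $X$ is an open subset of a normal Stein space $V$ such that $(V\setminus X)\cup\{u\le r\}$ is compact for all $r\in\mR$.
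\end{theorem}

To construct $u$ we need holomorphic functions on the cover. As in \cite{md}, they come from a closed range estimate for $\bar\partial$. We derive this estimate from the Riemann--Roch theorem, using the Fourier transform on periodic ends in the manner of C.~Taubes \cite{ta}.

\begin{proof}[Proof of Theorem~\ref{embedding} for $n=2$]
By \eqref{gauge}, there is a closed form $\theta$ with
\[\Omega:=\di_\theta\di_\theta^c1=\theta\wedge J\theta-\di J\theta>0.\]
This is an open condition on $\theta$, so we may assume that the non-zero class $[\theta]$ is rational. We obtain a connected infinite cyclic cover $\tM\to M$, with deck group generated by $\gamma$, and a proper function $\psi\colon\tM\to(0,\infty)$ such that
\[\theta=-\di\log\psi,\qquad\di\di^c\psi=\psi\,\Omega,\qquad\psi\circ\gamma=q\psi\quad\text{with }0<q<1.\]
We endow $\tM$ with the complete metric $\Omega$. The surface $M$ contains no rational curve, since its lift would contradict the strict plurisubharmonicity of $\psi$. So $M$ is minimal and not ruled, and the Enriques--Kodaira classification \cite[Chapter VI]{bhpv} gives $\chi(\cO_M)\ge0$.

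\emph{Step 1: generic vanishing.} For $z\in\mC^*$, let $L_z$ be the flat line bundle on $M$ whose sections are the functions $f$ on $\tM$ with $f\circ\gamma=zf$. If $|z|^2=q^\delta$, then $|f|^2\psi^{-\delta}$ defines a Hermitian metric on $L_z$, with curvature form $-\frac\delta2\di J\theta$. By \eqref{deg}, the Gauduchon degree of $L_z$ is a fixed positive multiple of $\delta$. A line bundle of negative degree has no non-zero holomorphic section. Hence $H^0(M,L_z)=0$ for $\delta<0$, and $H^2(M,L_z)\simeq H^0(M,K_M\otimes L_z^{-1})^*=0$ for large $\delta$.

By Grauert's semicontinuity theorem, both groups vanish for $z$ outside a proper analytic, hence countable, subset of $\mC^*$. For such $z$, the Riemann--Roch theorem gives $\dim H^1(M,L_z)=-\chi(\cO_M)\le0$. We can thus fix $\delta>0$ such that $H^1(M,L_z)=0$ on the whole circle $|z|^2=q^\delta$.

\emph{Step 2: closed range.} For a compactly supported smooth $(0,1)$-form $\eta$ on $\tM$, consider the inequality
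\begin{equation}\label{coercive}
\|\eta\|^2\le C\big(\|\bar\partial\eta\|^2+\|\bar\partial^*\eta\|^2\big).
\end{equation}
We first take the norms and the adjoint with respect to the weight $\psi^{-\delta}$. For $|z|^2=q^\delta$, the sum $\eta_z:=\sum_kz^{-k}(\gamma^k)^*\eta$ is an $L_z$-valued form on $M$. The transform $\eta\mapsto\eta_z$ commutes with $\bar\partial$ and $\bar\partial^*$. By Parseval's identity, $\|\eta\|^2$ is the mean of $\|\eta_z\|^2_{L^2(M)}$ over the circle, and the same holds in all degrees. The lowest eigenvalue of the Dolbeault Laplacian on $L_z$-valued $(0,1)$-forms is continuous in $z$, and it is positive by Step 1. This proves \eqref{coercive} for the weight $\psi^{-\delta}$.

We now pass to the weight $\psi^{-\delta}e^{-\psi}$. The adjoint changes by a term of order zero and of size $O(|\di\psi|)=O(\psi)$. So \eqref{coercive} still holds for forms supported in $\{\psi<r_0\}$, with $r_0$ small.

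At the other end, view $\eta$ as a $(2,1)$-form with values in the anticanonical bundle, whose metric we multiply by the weight. The curvature form is $\frac12\psi\Omega$ plus a $\gamma$-invariant form. The torsion of $\Omega$ is also $\gamma$-invariant, hence bounded. The Hermitian Bochner--Kodaira--Nakano inequality \cite[Chapter VII, \S\S1--2]{de} therefore gives \eqref{coercive} for forms supported in $\{\psi>r_1\}$, with $r_1$ large.

Using cut-off functions, we obtain a compact set $K\subset\tM$ such that
\[\|\eta\|^2\le C\Big(\|\bar\partial\eta\|^2+\|\bar\partial^*\eta\|^2+\int_K|\eta|^2\,\Omega^2\Big)\]
for all compactly supported $\eta$. By completeness, this extends to $\mathrm{Dom}\,\bar\partial\cap\mathrm{Dom}\,\bar\partial^*$. By ellipticity and Rellich's lemma, every bounded sequence with $\bar\partial\eta_j\to0$ and $\bar\partial^*\eta_j\to0$ then has a convergent subsequence. Hence $\bar\partial$, acting on functions, has closed range \cite[Theorems 1.1.2 and 1.1.3]{ho}.

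Let $\|\cdot\|_t$ denote the norm with weight $\psi^{-\delta}e^{-t\psi}$. For $t=1$, closedness of the range shows that for every compactly supported smooth function $s$ there is $f\in\cO(\tM)$ with
\begin{equation}\label{range}
\|f-s\|_t\le C\|\bar\partial s\|_t.
\end{equation}
Applying this to $s\circ\gamma^k$, we get the same statement, with the same constant, for all $t=q^{-k}$.

\emph{Step 3: holomorphic functions.} Let $x\in\tM$. As $\psi$ is strictly plurisubharmonic, there are a relatively compact coordinate ball $\{|\zeta|<2\}$ centred at $x$, a holomorphic polynomial $Q$ in $\zeta$, and $c_1,c_2>0$ such that
\[c_1|\zeta|^2\le\psi-2\,\mathrm{Re}\,Q\le c_2|\zeta|^2.\]
Let $\chi_0$ be a cut-off function supported in the ball and equal to $1$ for $|\zeta|\le1$. The function $s:=\chi_0e^{tQ}$ satisfies $\|\bar\partial s\|_t^2\le Ce^{-c_1t}$. Take $f$ as in \eqref{range}, and fix $0<r<1$ with $c_2r^2<c_1$. The mean value inequality gives
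\[|f(x)e^{-tQ(0)}-1|^2\le C\int_{|\zeta|<r}|f-s|^2e^{-2t\,\mathrm{Re}\,Q}\,\Omega^2\le C'e^{(c_2r^2-c_1)t},\]
so $f(x)\ne0$ for large $t=q^{-k}$. Since $\delta>0$, the function $f$ is square integrable on $\{\psi<1\}$ with respect to $\Omega^2$. The mean value inequality holds with uniform constants on the cover of a compact manifold, so $f\to0$ as $\psi\to0$.

\emph{Step 4: filling in the end.} Choose a sequence $(f_j)$ of such functions without common zeros. Choose $\varepsilon_j>0$ such that $\Phi:=\sum\varepsilon_j|f_j|^2$ converges uniformly on each set $\{\psi\le r\}$. Then $\log\Phi$ is smooth and plurisubharmonic, and it tends to $-\infty$ as $\psi\to0$. Let $\kappa\colon[0,\infty)\to\mR$ be smooth and convex, with $\kappa'>0$. If $\kappa$ grows fast enough, then $u:=\log\Phi+\kappa(\psi)$ satisfies the hypotheses of Theorem~\ref{fill}. Let $V$ be the resulting space, which we may take connected, and let $Z:=V\setminus\tM$. This is a non-empty compact set.

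The cover $\tM$ has exactly two ends, given by $\psi\to0$ and $\psi\to\infty$. The second one eventually lies either inside or outside a given compact neighbourhood of $Z$. As $V$ is not compact, it lies outside. Therefore $\psi$ and the $f_j$, extended by zero on $Z$, are continuous on $V$. By Rad\'o's theorem and normality, the extended $f_j$ are holomorphic. Their common zero set $Z$ is a compact analytic subset of a Stein space, so it is finite. Each of its points gives an end of $\tM$ along which $\psi\to0$, so $Z$ is a single point $o$. By normality, $\gamma$ extends to an automorphism of $V$ fixing $o$.

\emph{Step 5: linearization.} We follow the method of \cite{ov10,ov17}. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $U:=\{\psi<1\}\subset V$ which vanish at $o$. As $\gamma(U)$ is relatively compact in $U$, the operator $\gamma^*$ is compact on $\mathcal B$, by Montel's theorem. As $V$ is Stein, the map $\mathcal B\to\fm_o/\fm_o^2$ is onto.

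Let $R$ be the characteristic polynomial of $\gamma^*$ on $\fm_o/\fm_o^2$. Then $R(\gamma^*)$ is the sum of the non-zero scalar $R(0)$ and a compact operator. By Riesz theory, for large $m$ we have $\mathcal B=E\oplus\mathrm{im}\,R(\gamma^*)^m$, where $E:=\ker R(\gamma^*)^m$ is finite-dimensional. The second summand maps to zero in $\fm_o/\fm_o^2$, so $E$ maps onto this space. The evaluation map $F\colon U\to E^*$ is thus an embedding near $o$, and $F(o)=0$.

We have $F\circ\gamma=A\circ F$, where $A$ is the transpose of $\gamma^*|_E$. It is invertible because $R(0)\ne0$, and $A^k\to0$ because $\gamma^k(U)$ shrinks to $o$. The formula $F=A^{-k}\circ F\circ\gamma^k$ extends $F$ to an injective map on $V$, which is an immersion on $\tM$. It induces an embedding of $M$ in $(E^*\setminus\{0\})/\langle A\rangle$.
\end{proof}

For surfaces, Corollary~\ref{existence} takes the following explicit form.

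\begin{corollary}
A compact complex surface admits a strict lcK structure with holomorphic Lee vector field if and only if it is of Vaisman type or a Hopf surface.
\end{corollary}

\begin{proof}
Vaisman structures have holomorphic Lee vector field. Primary Hopf surfaces have lcK structures with positive potential \cite{go,ov23}. A secondary Hopf surface is a finite quotient of a primary one with the same first Betti number, so it inherits such a structure by averaging the potential. In both cases Corollary~\ref{existence} applies.

Conversely, let $M$ carry such a structure. It is non-K\"ahler by \cite{va}, and it is minimal because it has no rational curves. If $M$ is elliptic, then it is of Vaisman type or a Hopf surface, by \cite{be}. Otherwise $M$ is of class VII and of algebraic dimension zero. Its Euler characteristic, which equals $b_2(M)$, vanishes because $T$ has no zeros. In a Hopf embedding, a non-zero linear form $\ell$ with $\ell\circ A=\lambda\ell$ vanishes along a curve in the surface $\tM\cup\{0\}$, so $M$ contains a curve. By a theorem of Kodaira \cite[Section V.18]{bhpv}, a surface of algebraic dimension zero with $b_1=1$ and $b_2=0$ which contains a curve is a Hopf surface.
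\end{proof}

\end{document}
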